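\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\let\p\partial

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf Conditional symmetries of the nonlinear\\[2mm] wave equation in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\begin{abstract}\noindent
We describe the conditional (non-classical) symmetries of the equation
$\Box u=F(u)$ in any number $n$ of variables, for involutive families of
any number $m$ of operators and with no guess about their form. We exclude
two finite-parameter classes of functions $F$, and null families with
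$m\ge n-2$. In all other cases every Ansatz, implicit ones included, has
the form $u=\varphi(\omega(x))$, where $\omega$ solves the
d'Alembert--Hamilton system for $n-m$ functions. We then find the structure
of all analytic solutions of this system in Euclidean and Minkowski space.
Either the family is spanned by polynomial operators of degree at most $m$,
and so is determined by finitely many algebraic equations, or it is built
from such Euclidean families along a one-parameter set of null hyperplanes.
As an application we list the resulting reductions in $1+3$ dimensions and
give an essentially implicit reduction of the sine-Gordon equation.
\end{abstract}

\section{Introduction}

The non-classical method goes back to Bluman and Cole \cite{bc}. It was
developed by Olver \& Rosenau \cite{or}, by Fushchych \& Tsyfra \cite{ft}
and, as the direct method, by Clarkson \& Kruskal \cite{ck}. Zhdanov,
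Tsyfra and Popovych \cite{ztp} proved that an involutive family of
operators is a conditional symmetry exactly when its Ansatz reduces the
equation (see also \cite{bkp}). They also identified the obstacle to using
this fact. The determining equations are nonlinear, and for
multi-dimensional equations one has had to guess the shape of the answer
before solving them. For their model, the wave equation
\begin{equation}\label{wave}
\Box u=F(u)
\end{equation}
in $1+3$ dimensions, they take $u=\varphi(\omega(x))$ with a single
function $\omega$, and they note that the general implicit Ansatz may give
more.

For a single function the reduction conditions form the
d'Alembert--Hamilton system. Fushchych, Zhdanov and Revenko solved it in
four variables \cite{fzr}, and necessary compatibility conditions in any
dimension were given in \cite{fzy}. The level sets of its solutions are the
isoparametric hypersurfaces, studied in Minkowski space by Magid
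\cite{magid}. Much less is known for several functions. Solutions
containing a null variable were constructed in \cite{zrf,zp}. Yehorchenko
\cite{yeh} obtained compatibility conditions for two functions and listed
the general solution as an open problem even in three and four variables.

In Euclidean space the system for several functions says that the level
sets form a Riemannian foliation with basic mean curvature. M\"unzner
\cite{mun} and Terng \cite{terng} proved that isoparametric foliations are
algebraic. Lytchak and Radeschi \cite{lr} proved that a singular Riemannian
foliation of a whole sphere with closed leaves is defined by polynomials.
Their proof averages over compact leaves, which is impossible for local
solutions and for solutions in Minkowski space.

The aim of this paper is to remove the guesswork for equation (\ref{wave})
in every dimension. Theorem~1 shows that, with the exceptions named in the
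abstract, the explicit Ansatz loses no reductions. Theorems~2 and~3 are the
core of the paper. They show that a solution of the reduction conditions is
either polynomial, with a sharp bound on the degree, or is carried by a
family of null hyperplanes, and that the latter is the only source of
arbitrary functions. Theorem~4 makes the answer explicit in $1+3$
dimensions.

To prove Theorem~2 we continue the family along one complex normal line,
through the focal points and through infinity, and then apply the classical
theorem that a function meromorphic near a projective line is rational.
Focal submanifolds are a standard tool of isoparametric theory \cite{mun},
and the transport of tangent spaces along normal lines is standard for
Riemannian foliations \cite{gw}.

\section{Involutive families and the form of the Ansatz}

Let $\E$ be $\R^n$, $n\ge3$, with a non-degenerate scalar product
$\la\,,\ra$. We identify vectors with covectors and put $\Box=\dv\nabla$.
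Minkowski space has signature $(-,+,\ldots,+)$; the opposite convention
changes only the sign of $F$. All considerations are local and all
functions are smooth.

Consider an involutive family
\[
Q_a=\la\xi_a(x,u),\p_x\ra+\eta_a(x,u)\p_u,\qquad a=1,\ldots,m,\quad 1\le m<n,
\]
whose vectors $\xi_a$ span an $m$-dimensional space $V(x,u)$. Families
spanning the same distribution are identified. Put $k=n-m$. The family has
independent first integrals $I^0,\ldots,I^k$, and its Ansatz is
$I^0=\varphi(I^1,\ldots,I^k)$.

Let $r$ be the rank of the scalar product on $V^\perp$, assumed constant.
The family is {\em non-degenerate} if $r=k$. In Minkowski space $V$ is
spacelike or timelike, and then $r=k$, or it is null, and then $r=k-1$.

If $r\ge1$, the result of inserting the Ansatz into (\ref{wave}) is affine
in the second derivatives of $\varphi$ and can be solved for one of them.
By \cite[Theorem~1]{ztp} the family is a {\em conditional symmetry} if and
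only if the solved equation contains only $I^1,\ldots,I^k$, $\varphi$ and
the derivatives of $\varphi$. This is the property we use.
\vspace{1.5mm}

\noindent{\bf Definition 1.} The function $F$ is {\em exceptional} if on
some interval it satisfies one of the equations
\begin{gather}
(c_1u+c_2)F'''=c_3F'',\qquad (c_1,c_2)\ne(0,0),\label{exA}\\
\p_u^2(\p_u^2+c)^2(\p_u^2+4c)F=0\label{exB}
\end{gather}
with real constants $c_1,c_2,c_3,c$.
\vspace{1.5mm}

Equation (\ref{exA}) says that $F''$ is a multiple of a power of $u+u_0$ or
of an exponential. Equation (\ref{exB}) will matter only for $k=1$.

\begin{lem}\label{proj}
For a conditional symmetry with $r\ge2$ the integrals $I^1,\ldots,I^k$ can
be chosen independent of $u$.
\end{lem}
{\bf Proof.} Let $\cal Y$ be the space of values of $I=(I^0,\ldots,I^k)$.
Invariant functions correspond to hypersurfaces of $\cal Y$. The covectors
of $\cal Y$ whose pull-backs at $(x,u)$ do not contain $du$ form a
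hyperplane $\Pi\cong V^\perp$. Let $K\subset\Pi\otimes\C$ be its null cone.

For a hypersurface with conormal $\theta\notin\Pi$, the principal symbol of
the substituted equation is, up to a factor, the scalar square of the
projection onto $\Pi$ along $\theta$. Its null cone is $K+\C\theta$. By the
reduction property this cone depends only on $I(x,u)$ and $\theta$.

As $\theta$ runs through an open set, these cones intersect exactly in $K$,
because the projections of a covector outside $\Pi\otimes\C$ are Zariski
dense in $\Pi\otimes\C$. For $r\ge2$ the cone $K$ spans $\Pi\otimes\C$.
Hence $\Pi$ depends only on $I(x,u)$ and defines a line field on $\cal Y$.
The first integrals of this line field are the required ones. $\rhd$

\begin{lem}\label{ode}
The same is true for $r=k=1$, unless $F$ satisfies (\ref{exB}) on some
interval.
\end{lem}
{\bf Proof.} After changing the signs of the scalar product and of $F$ if
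necessary, $V^\perp$ is spanned by a unit vector $\nu(x,u)$. A dot denotes
$\p_u$, the operators $d$ and $\nabla$ act at fixed $u$, and
$\sigma=\dot\nu$. It suffices to show that $\sigma\equiv0$, so suppose that
$\sigma\ne0$.

Invariant functions are those with $du=\eta+p\nu$. Here $\eta(x,u)$ is a
fixed covector, to which we may add any multiple of $\nu$. There is an
invariant function through every $(x,u,p)$, so $d^2u=0$ gives
\begin{equation}\label{inv}
d\nu+\nu\wedge\dot\eta+\eta\wedge\sigma=\nu\wedge\beta,\qquad
d\eta+\eta\wedge\dot\eta=\nu\wedge\gamma
\end{equation}
for some $\beta$ and $\gamma$. We fix them by
\[
\la\beta,\nu\ra=-\dv\nu-\p_u\la\eta,\nu\ra,\qquad
\la\gamma,\nu\ra=F-\dv\eta-\la\eta,\dot\eta\ra .
\]
Then invariant solutions of (\ref{wave}) satisfy
$dp=p^2\sigma+p\beta+\gamma$. The reduced equation has order two, so
$d^2p=0$ holds identically in $p$. The coefficients of $p^3$, $p^2$ and $p$
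give
\begin{gather}
\nu\wedge\dot\sigma=0,\qquad
d\sigma+\beta\wedge\sigma+\eta\wedge\dot\sigma+\nu\wedge\dot\beta=0,\label{p32}\\
d\beta+2\gamma\wedge\sigma+\eta\wedge\dot\beta+\nu\wedge\dot\gamma=0.\label{p1}
\end{gather}
Thus $\ddot\nu=-\rho\nu$ with $\rho=\la\sigma,\sigma\ra$. Neither $\rho$
nor $\nu\wedge\sigma$ depends on $u$. Let $\Pi$ be the plane spanned by
$\nu$ and $\sigma$.

Comparing (\ref{p32}) with the $u$-derivative of the first equation in
(\ref{inv}), we get $\nu\wedge(2\dot\beta-\ddot\eta)=0$. Contracting that
equation with $\nu$, we get
\[
\beta=\nabla_\nu\nu+\dot\eta+\la\eta,\nu\ra\sigma
-\bigl(\dv\nu+\p_u\la\eta,\nu\ra+\la\dot\eta,\nu\ra\bigr)\nu .
\]
Therefore
\begin{equation}\label{eta}
\ddot\eta+2\p_u\nabla_\nu\nu-2\bigl(\dv\nu+\la\dot\eta,\nu\ra\bigr)\sigma
\equiv0\pmod\nu .
\end{equation}
On a suitable open set one of two cases occurs.
\vspace{1.5mm}

\noindent{\em Case $\rho\equiv0$.} Here $\nu$ is linear in $u$. Write
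$\eta=\eta_0+a\sigma$, with $\eta_0$ in a fixed complement of $\Pi$. By
(\ref{inv}), $\eta\wedge\nu\wedge\sigma=\nu\wedge d\nu$, so $\eta_0$ is a
polynomial in $u$ of degree at most 2. By (\ref{eta}), $\deg a\le4$.
Consequently $\deg\beta\le3$, the expressions $\eta\wedge\dot\eta$ and
$\la\eta,\dot\eta\ra$ have degree at most 5, and $\deg(\gamma-F\nu)\le6$.
The function $F$ enters (\ref{p1}) only through the term
$3F\,\nu\wedge\sigma$. So $\deg F\le6$, and (\ref{exB}) holds with $c=0$.
\vspace{1.5mm}

\noindent{\em Case $\rho=\alpha^2\ne0$.} We allow $\alpha$ to be imaginary.
Then $\nu=e_1\cos\alpha u+e_2\sin\alpha u$, where $e_1,e_2$ depend only on
$x$. Put $\mu=\sigma/\alpha$, and let $\cal P$ be the span of
$1,u,e^{\pm2i\alpha u}$ over the functions of $x$. The form
$\varpi=\la\nabla\nu,\mu\ra=\la\nabla e_1,e_2\ra+u\,d\alpha$ is affine in
$u$. The component of $\nabla\nu$ orthogonal to $\Pi$ is linear in
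$\cos\alpha u$ and $\sin\alpha u$. In particular,
$\dv\nu=\varpi(\mu)+\la h,\nu\ra$ with $h=h(x)\in\Pi$.

Write $\eta=\eta^\perp+a\mu$ with $\eta^\perp\perp\Pi$. For $X\perp\Pi$,
(\ref{inv}) gives $\alpha\la\eta,X\ra=\la\nabla_\mu\nu,X\ra-\varpi(X)$, so
$\eta^\perp$ has components in $\cal P$. The product of (\ref{eta}) with
$\mu$ is
\[
\ddot a+\alpha^2a=2\la\alpha h-\nabla\alpha,\nu\ra .
\]
Hence $a=\la w,\mu\ra$ with $w\in\Pi$ affine in $u$. Adding a multiple of
$\nu$, we may take $\eta=\eta^\perp+w$. Then
$\beta^\perp=(\nabla_\nu\nu)^\perp+\dot\eta^\perp$ and
\[
\la\beta,\nu\ra=-\la\varpi+\alpha w,\mu\ra-\la h+\dot w,\nu\ra,\qquad
\la\beta,\mu\ra=\la\varpi+\alpha w,\nu\ra+\la\dot w,\mu\ra .
\]
The terms with $\varpi+\alpha w$ add up to the $\Pi$-component of this
vector turned through a right angle. So both $\eta$ and $\beta$ have
components in $\cal P$.

Evaluating (\ref{p1}) on the pair $\nu,\sigma$ gives
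\[
3\rho\bigl(F-\dv\eta-\la\eta,\dot\eta\ra\bigr)
=-\p_u\bigl[(d\eta+\eta\wedge\dot\eta)(\nu,\sigma)\bigr]
-(d\beta+\eta\wedge\dot\beta)(\nu,\sigma).
\]
Fix $x$ and recall that $\nu\wedge\sigma$ does not depend on $u$. We see
that $F$ is a linear combination of $1$, $u$, $e^{\pm2i\alpha u}$,
$ue^{\pm2i\alpha u}$ and $e^{\pm4i\alpha u}$. This is (\ref{exB}) with
$c=4\rho$. $\rhd$

\begin{theo}
Consider a conditional symmetry of (\ref{wave}) that is non-degenerate or
has $r\ge2$. Suppose that $F$ satisfies (\ref{exA}) on no interval and, if
$k=1$, that it satisfies (\ref{exB}) on no interval. Then the Ansatz is
$u=\varphi(\omega^1(x),\ldots,\omega^k(x))$, where
\begin{equation}\label{dh}
\la\nabla\omega^i,\nabla\omega^j\ra=g^{ij}(\omega),\qquad
\Box\omega^i=h^i(\omega),\qquad i,j=1,\ldots,k .
\end{equation}
Conversely, every solution of (\ref{dh}) reduces (\ref{wave}), for every
$F$, to $g^{ij}\varphi_{ij}+h^i\varphi_i=F(\varphi)$.
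\end{theo}
{\bf Proof.} By Lemmas \ref{proj} and \ref{ode} the Ansatz is
$u=U(x,\varphi(\omega(x)))$ with $U_\varphi\ne0$. With
$G^{ij}=\la\nabla\omega^i,\nabla\omega^j\ra$, equation (\ref{wave}) becomes
\[
U_\varphi G^{ij}\varphi_{ij}+U_{\varphi\varphi}G^{ij}\varphi_i\varphi_j
+\bigl(U_\varphi\Box\omega^i+2\la\nabla U_\varphi,\nabla\omega^i\ra\bigr)\varphi_i
+\Box U=F(U).
\]
Reduction requires $G^{ij}=c(x)g^{ij}(\omega)$. It also requires that,
after division by $cU_\varphi$, all coefficients depend only on $\omega$
and $\varphi$. In particular $U_{\varphi\varphi}/U_\varphi$ does. After
redefining $\varphi$ we therefore have $U=a(x)\varphi+b(x)$.

The free term now gives
$F(a\varphi+b)-\varphi\Box a-\Box b=ac\,\Phi(\omega,\varphi)$. Hence
$(a/c)F''(a\varphi+b)=\Phi_{\varphi\varphi}$. Differentiating along a
vector $W\in V$ we obtain
\[
\Bigl(\frac{Wa}{a}(u-b)+Wb\Bigr)F'''(u)+\bigl(W\ln|a/c|\bigr)F''(u)=0 .
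\]
Since (\ref{exA}) is excluded, $Wa=Wb=0$, and then $Wc=0$. So $a$, $b$ and
$c$ are functions of $\omega$. We may take $U=\varphi$ and $c=1$, and
(\ref{dh}) follows. The converse is immediate. $\rhd$
\vspace{2mm}

We call (\ref{dh}) the {\em d'Alembert--Hamilton system}. Its right-hand
sides are not prescribed, and its form is preserved by invertible changes
of $\omega$. The components of a solution are always assumed functionally
independent.

\section{Polynomial families}

Let $\omega$ solve (\ref{dh}) and let $V=\ker d\omega$. The level sets of
$\omega$ are called {\em leaves}, and functions of $\omega$ are called
{\em basic}. In this section $V$ is non-degenerate and the signature of
$\E$ is arbitrary.

Equip $\E\times\E$ with the symplectic form $\la a,b'\ra-\la b,a'\ra$ and
the flow $\phi_t(x,\xi)=(x+t\xi,\xi)$. Let
\[
{\cal M}=\Bigl\{(x,\xi):\ \xi=\sum p_i\nabla\omega^i(x)\Bigr\},\qquad
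\Lambda=\sum p_i\nabla^2\omega^i(x)\Big|_V:\ V\to\E .
\]
The submanifolds of $\cal M$ on which $\omega$ and $p$ are constant are
called {\em lifted leaves}. Their tangent spaces are
${\cal C}=\{(W,\Lambda W):W\in V\}$. For an orthonormal frame
$W_1,\ldots,W_m$ of $V$ put
\[
\Xi(x,\xi,t)=\bigwedge_{a=1}^m(W_a+t\Lambda W_a),\qquad D=\la\Xi,\Xi\ra .
\]

\begin{lem}\label{basic}
{\rm (a)} The space $\cal C$ is the skew-orthogonal complement of
$T\cal M$. The flow $\phi_t$ locally preserves $\cal M$ and permutes the
lifted leaves. In particular, for small $t$ the $m$-vector $\Xi$ spans $V$
at $x+t\xi$.

{\rm (b)} The coefficients of the polynomial $D(t)$ are constant on lifted
leaves.

{\rm (c)} If $f$ is basic, so is $\det(1+t\nabla^2f)$.

{\rm (d)} If the scalar product is definite on $V$, then $V$ is
real-analytic.
\end{lem}
{\bf Proof.} (a) The space $T\cal M$ consists of the pairs
$(a,\sum p_i\nabla^2\omega^ia+b)$ with $b\in V^\perp$. It is
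skew-orthogonal to $\cal C$ and has complementary dimension. The function
$\la\xi,\xi\ra=g^{ij}p_ip_j$ is constant on lifted leaves, so
$\Lambda W\perp\xi$. Hence the generator $(\xi,0)$ of the flow is tangent
to $\cal M$. The flow is symplectic and therefore preserves $\cal C$.

(b) Differentiating (\ref{dh}) gives
\begin{equation}\label{hor}
2\nabla^2\omega^i(\nabla\omega^j,\nabla\omega^l)
=g^{js}\p_sg^{il}+g^{ls}\p_sg^{ij}-g^{is}\p_sg^{jl}.
\end{equation}
Since $\Box\omega^i$ is basic, so is the trace of $\nabla^2\omega^i$ over
$V$. It remains to note that $\p_t\ln|D|$ is twice the trace of $\Lambda$
over $V$ at the point $\phi_t(x,\xi)$.

(c) For small $t$ the map $x\mapsto x+t\nabla f$ takes leaves to leaves.
Its Jacobian is the product of $|D|^{1/2}$ and the Jacobian of the induced
map of the space of leaves, taken with respect to the metric $g_{ij}$.

(d) Let $x_0$ be a point of a leaf $L$. By (a), the formula
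$x=x'+\sum y_i\nabla\omega^i(x')$, $x'\in L$, defines new first integrals
$y_i(x)$ near $x_0$. The formula is affine in $y$, so at the points with
$x'=x_0$ the derivatives of $y(x)$ are rational functions of $y$. Thus
$y(x)$ solves a system (\ref{dh}) with rational right-hand sides. By
(\ref{hor}), the expressions
\[
\tr_V\nabla^2y_i\pm\sum_j\nabla^2y_i(\nabla y_j,\nabla y_j)
\]
are rational functions of $y$. If we choose the sign to be that of $V$,
this is an analytic quasilinear elliptic system. Its smooth solutions are
analytic \cite{morrey}. $\rhd$
\vspace{2mm}

\noindent{\bf Definition 2.} For $\lambda\in\C$ let
$E_\lambda=\{W\in V\otimes\C:\Lambda W=\lambda W\}$. A solution satisfies
{\em condition} (N) if all the spaces $E_\lambda$ are non-degenerate on
some non-empty open subset of $\cal M$.
\vspace{1.5mm}

If $E_\lambda\ne0$, then $\lambda$ is an eigenvalue of the $V$-component of
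$\Lambda$, which is self-adjoint. So (N) holds whenever $V$ is definite.

Assume now that the solution is analytic and satisfies (N). Choose a point
$(x_0,\xi_0)$, $\xi_0\ne0$, near which the spaces $E_\lambda$ are
non-degenerate and have constant dimension, and each eigenvalue is an
analytic function that vanishes identically or nowhere. Complexify a small
neighborhood of this point, and put $\Psi(x,\xi,t)=x+t\xi$ for all
$t\in\C$.

We say that a holomorphic $m$-vector on a connected manifold {\em descends
along} a map $\Psi$ into $\C^n$ if each ratio $R$ of its components
satisfies $dR\wedge d\Psi^1\wedge\cdots\wedge d\Psi^n=0$. This identity
holds everywhere once it holds on an open set. Near a point where $\Psi$ is
a submersion it means that $R$ is a function of $\Psi$. By Lemma
\ref{basic}(a), $\Xi$ descends along $\Psi$.

\begin{lem}\label{focal}
Let $t_0\in\C$ and $q_0=x_0+t_0\xi_0$. Near $q_0$ there is a holomorphic
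$m$-vector $\Theta'$ such that $\Theta'\circ\Psi$ is proportional to $\Xi$
near $(x_0,\xi_0,t_0)$. If $\Xi(x_0,\xi_0,t_0)\ne0$, then
$\Theta'(q_0)\ne0$. Otherwise the restriction of $\Theta'$ to the line
$x_0+t\xi_0$ has a simple zero at $q_0$.
\end{lem}
{\bf Proof.} Let ${\cal M}'=\phi_{t_0}({\cal M})$ and $\pi(q,\xi)=q$. The
image of $\cal C$ under $\phi_{t_0}$ is again denoted by $\cal C$. It is
the skew-orthogonal complement of $T{\cal M}'$, and so
\begin{equation}\label{ker}
d\pi(T{\cal M}')=\bigl(\ker(1+t_0\Lambda)\bigr)^\perp,\qquad
\ker d\pi|_{T{\cal M}'}=\{0\}\times(d\pi\,{\cal C})^\perp .
\end{equation}
If $\Xi(x_0,\xi_0,t_0)\ne0$, then $\Psi$ is a submersion there, and we take
for $\Theta'$ the composition of $\Xi$ with a local section of $\Psi$.

Otherwise $-1/t_0=\lambda(x_0,\xi_0)$ for an eigenvalue $\lambda$. Put
$E=E_\lambda$, $j=\dim E$ and
$\Gamma=\phi_{t_0}\{\lambda=-1/t_0\}$. Since
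$\lambda\circ\phi_s=\lambda/(1+s\lambda)$, the set $\Gamma$ is a smooth
hypersurface of ${\cal M}'$ transversal to the flow. It is the critical set
of $\pi$. Since $-1/\lambda$ is a root of $D$, Lemma \ref{basic}(b) gives
${\cal C}\subset T\Gamma$.

On $\Gamma$ put $T=d\pi\,{\cal C}=(1+t_0\Lambda)V$. This space has
dimension $m-j$ and is orthogonal to $\xi$ and to $E$. Since $E$ is
non-degenerate, $T\cap E=0$. Using a frame adapted to
$V=E\oplus(V\cap E^\perp)$, we see that $\Xi/(1+t\lambda)^j$ is holomorphic
and non-zero. It defines a holomorphic field of $m$-planes $\hat V$ on
${\cal M}'$, equal to $d\pi\,{\cal C}$ off $\Gamma$ and to $T\oplus E$ on
$\Gamma$.
\vspace{1.5mm}

\noindent{\em Step 1: the image of $\Gamma$.} Let
${\cal D}=\{0\}\times\hat V^\perp$. Off $\Gamma$ this distribution is
tangent to ${\cal M}'$ by (\ref{ker}), and $\hat V$ is constant along it
because $\Xi$ descends. By continuity both statements hold everywhere. The
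flows of sections of $\cal D$ preserve $\pi$, hence also its critical set.
So ${\cal D}\subset T\Gamma$.

We also have $\{0\}\times E\subset{\cal C}\subset T\Gamma$ and
$T^\perp=\hat V^\perp\oplus E$. By (\ref{ker}) the whole kernel of $d\pi$
is therefore tangent to $\Gamma$. Hence $\pi|_\Gamma$ has constant rank
$n-j-1$. Its image is a submanifold $Z$ with
\begin{equation}\label{tz}
TZ\oplus\C\xi=E^\perp,\qquad T\subset TZ .
\end{equation}

The space $T=\hat V\cap TZ$ is constant along $\cal D$. It is also constant
along $\{0\}\times E$. Indeed, $\pi$ has constant rank on a lifted leaf
contained in $\Gamma$, its fibres there are tangent to $\{0\}\times E$, and
$T$ is the tangent space of the image. Thus $T$ depends only on $q\in Z$.
Counting dimensions, we find that $\Gamma$ is an open part of the vector
bundle
\[
{\cal N}=\{(q,\zeta):\ q\in Z,\ \zeta\perp T_q\}.
\]

\noindent{\em Step 2: a formula for $V$.} Let $z_0=\cdots=z_j=0$ be local
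equations of $Z$, and let $Y_1,\ldots,Y_{m-j}$ be vector fields near $q_0$
that span $T$ on $Z$. The skew-orthogonal complement of $T\Gamma$ is
spanned by the Hamiltonian fields of the equations of $\cal N$, that is, by
$(0,\nabla z_\alpha)$ and $(Y_a,-(\nabla Y_a)^*\xi)$. It contains $\cal C$.
Define on $\cal N$
\[
\Theta(q,\zeta)=\iota_\zeta\Bigl(\bigwedge_a\bigl(Y_a-(\nabla Y_a)^*\zeta\bigr)
\wedge\bigwedge_\alpha\nabla z_\alpha\Bigr),\qquad \Psi_1(q,\zeta)=q+\zeta .
\]
By (\ref{tz}), $T\cap(TZ)^\perp\subset T\cap E=0$. So the $(m+1)$-vector in
brackets is non-zero at $\zeta=0$, and $\Psi_1$ is a submersion at
$(q_0,0)$.

Near $(x_0,\xi_0,t_0)$ we can write $\phi_t(x,\xi)=\phi_s(q,\xi)$ with
$(q,\xi)\in\Gamma$ and $s$ small. For $s\ne0$ the $m$-vector
$\Xi(x,\xi,t)$ spans $\{a+sb:(a,b)\in{\cal C}\}$. This space is orthogonal
to $\xi$ and lies in the span of the bracket taken at $\zeta=s\xi$. That
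span is not orthogonal to $\xi$, because $\xi\notin TZ$. Hence
$\Xi(x,\xi,t)$ is proportional to $\Theta(q,s\xi)$, while
$\Psi(x,\xi,t)=\Psi_1(q,s\xi)$.

It follows that $\Theta$ descends along $\Psi_1$ on an open subset of
$\cal N$, and so on all of $\cal N$. Let $\Theta'$ be the composition of
$\Theta$ with a local section of $\Psi_1$ through $(q_0,0)$. At the point
$q_0+s\xi_0$ this section has $\zeta=s\xi'+O(s^2)$ with
$\xi'-\xi_0\in TZ$. Since $\xi'\notin TZ$, the zero of $\Theta'$ on the
line is simple. $\rhd$

\begin{lem}\label{infty}
Near the point at infinity of the line $x_0+t\xi_0$ in $\C P^n$ there is a
non-vanishing holomorphic $m$-vector whose composition with $\Psi$ is
proportional to $\Xi$ for large $t$.
\end{lem}
{\bf Proof.} Let $K=E_0$ and $d=\dim K$. As in (\ref{ker}), the
differential of $(x,\xi)\mapsto\xi$ on $\cal M$ has image $K^\perp$. So the
image of this map is a submanifold with normal space $K$. Let
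$N_1(\xi),\ldots,N_d(\xi)$ be a normal frame, and put
$N_\kappa=\sum\kappa_bN_b$.

The fields $(N_b,0)$ lie in $\cal C$, so for small $\kappa$ the map
$(x,\xi)\mapsto(x+N_\kappa(\xi),\xi)$ preserves the lifted leaves. Complete
$N_1,\ldots,N_d$ to a frame of $V$ by vectors $W_a$. For small $\kappa$ and
$t$, the space $V$ at the point $x+N_\kappa+t\xi$ is spanned by
\[
N_1\wedge\cdots\wedge N_d\wedge
\bigwedge_a\bigl(W_a+dN_\kappa(\Lambda W_a)+t\Lambda W_a\bigr).
\]
Hence this $m$-vector descends along $x+N_\kappa+t\xi$ for all $\kappa$ and
$t$.

Put $t=1/s$ and $\kappa=\kappa'/s$. The map becomes
$[sx+N_{\kappa'}+\xi:s]\in\C P^n$. It is a submersion at $s=0$,
$\kappa'=0$, because $K\oplus K^\perp=\C^n$. After multiplication by
$s^{m-d}$ the $m$-vector is holomorphic there. It is non-zero because
$\Lambda V\subset K^\perp$. Compose it with a local section. $\rhd$

\begin{theo}
Let $\omega$ be a solution of (\ref{dh}) on a connected domain, with $V$
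non-degenerate. Suppose that $V$ is definite, or that $\omega$ is analytic
and satisfies {\rm (N)}. Then $V$ is spanned by a real $m$-vector $P$ whose
components are polynomials of degree at most $m$. In particular, the family
has a basis of operators with polynomial coefficients of degree at most
$m$.
\end{theo}
{\bf Proof.} By Lemma \ref{basic}(d) we may assume that the solution is
analytic and satisfies (N). Let $L\subset\C P^n$ be the closure of the line
$x_0+t\xi_0$. Lemmas \ref{focal} and \ref{infty} continue each ratio of
Pl\"ucker coordinates of $V$ to a meromorphic germ at every point of $L$.
Germs at nearby points agree, since at a generic point of $L$ the germ is
determined by its composition with $\Psi$. So each ratio is meromorphic in
a neighborhood of $L$.

A function meromorphic in a connected neighborhood of a line in $\C P^n$ is
rational. This theorem goes back to Severi; see \cite{barth,rossi}. Thus
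$V$ is spanned by a real polynomial $m$-vector $P$ with coprime components.

The common zeros of these components have codimension at least two. Hence
any holomorphic $m$-vector proportional to $P$ is a holomorphic multiple of
$P$, and the same is true at infinity for the homogenization of $P$. By
Lemma \ref{infty}, $\deg P$ equals the degree of $P(x_0+t\xi_0)$ in $t$. By
Lemma \ref{focal}, the zeros of $P(x_0+t\xi_0)$ are simple and are zeros of
$\Xi(x_0,\xi_0,t)$. So $\Xi(x_0,\xi_0,t)$ is a polynomial multiple of
$P(x_0+t\xi_0)$, and $\deg P\le m$.

The operators are obtained by contracting $P$ with constant
$(m-1)$-covectors. $\rhd$
\vspace{2mm}

\noindent{\bf Remark.} The bound on $\deg P$ is attained by the orbits of
the standard $m$-torus in $\R^{2m}$. No such bound holds for the functions
$\omega^i$, which need not even be algebraic, as screw motions show. The
polynomial families are not all of Lie type: the inhomogeneous
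isoparametric hypersurfaces of \cite{fkm} give non-Lie examples in
$\R^{16}$.

\section{Null fronts and the general solution}

From now on $\E$ is Minkowski space unless stated otherwise. We first
recall a construction that goes back to Smirnov and Sobolev and was used
for reduction in \cite{zrf,zp}.
\vspace{1.5mm}

\noindent{\bf Definition 3.} A {\em null front} is a function $\tau(x)$
defined by
\[
\la B(\tau),x\ra+R(\tau)=0,\qquad \la B,B\ra=0,\quad B\ne0,\quad
\la\dot B,x\ra+\dot R\ne0 .
\]
We require that either $B$ is constant, and then put $\epsilon=0$, or
$\la\dot B,\dot B\ra=1$, and then put $\epsilon=1$. {\em Transverse
coordinates} are functions
\[
y_a=\la A_a(\tau),x\ra+R_a(\tau),\qquad a=1,\ldots,n-2,
\]
where the $A_a$ are orthonormal and orthogonal to $B$. For $\epsilon=1$ we
require $A_1=\dot B$ and $R_1=\dot R$.
\vspace{1.5mm}

Every foliation by null hyperplanes has this form on an open dense set. We
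have $\nabla\tau=-B/(\la\dot B,x\ra+\dot R)$, $\Box\tau=0$ and
$\Box y_a=2\la\dot A_a,\nabla\tau\ra$. Hence, for functions of $\tau$ and
$y$,
\begin{equation}\label{kundt}
\la\nabla f,\nabla f'\ra=\sum_af_{y_a}f'_{y_a},\qquad
\Box f=\sum_af_{y_ay_a}+\frac{2\epsilon}{y_1}f_{y_1}.
\end{equation}
The variable $\tau$ enters only as a parameter. The right-hand sides of
(\ref{kundt}) are the corresponding operations of {\em Euclidean} space
$\R^n$, applied to functions that are independent of two coordinates
($\epsilon=0$) or radial in three coordinates, with radius $|y_1|$
($\epsilon=1$). In this way we regard functions of $y$ as functions on
Euclidean $\R^n$.

For a null vector $\ell$ the space ${\cal S}=\ell^\perp/\R\ell$ is
Euclidean. The operators induced on it are marked by a bar. The next two
lemmas produce a null vector field $\ell\in V$ such that
\begin{equation}\label{flat}
\nabla_Y\ell\in\R\ell\quad\mbox{for all }Y\perp\ell .
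\end{equation}

\begin{lem}\label{nullV}
If $V$ is null, then the line $V\cap V^\perp$ satisfies (\ref{flat}).
\end{lem}
{\bf Proof.} This line is spanned by $\ell=\sum p_i(\omega)\nabla\omega^i$,
where $g^{ij}p_j=0$. The form $d\ell$ is annihilated by $V$, so
$\nabla_\ell\ell=0$. Put $G=\nabla\ell$. At the point $x+s\ell$ this
operator equals $G(1+sG)^{-1}$. Its trace $\dv\ell$ is basic and so does
not depend on $s$. Hence $G$ is nilpotent.

For basic $f$ we have $\nabla f(x+s\ell)=(1+sG^*)^{-1}\nabla f(x)$. This is
a polynomial in $s$ with values in $\ell^\perp$ and of constant length, so
it is constant modulo $\ell$. Therefore $\la\nabla_Y\ell,b\ra=0$ for
$Y\perp\ell$ and $b\in V^\perp$. It follows that $d\ell$ vanishes on
$V+V^\perp=\ell^\perp$. So $\bar G$ is symmetric and nilpotent, and
$\bar G=0$. $\rhd$

\begin{lem}\label{timeV}
If $\omega$ is analytic, $V$ is timelike and {\rm (N)} fails, then on some
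open set there is a null vector field $\ell\in V$ satisfying (\ref{flat}).
\end{lem}
{\bf Proof.} On some open subset of $\cal M$ there is an analytic
eigenvalue $\lambda$ whose space $E=E_\lambda$ is degenerate and has
constant dimension. This eigenvalue is real. Otherwise a null vector of $E$
would be orthogonal to its conjugate, so its real and imaginary parts would
be orthogonal null vectors, hence parallel. From now on $E$ denotes the
real eigenspace.

By Lemma \ref{basic}(b), $\lambda$ is a function of $\omega$ and $p$, and
it is homogeneous of degree one in $p$. We may assume that it vanishes
identically or nowhere. Put $\lambda_0=0$ or $\lambda_0=1$, respectively.
\vspace{1.5mm}

\noindent{\em Step 1: an adapted basic function.} Consider basic functions
$f$ with $\lambda(\omega,df)\equiv\lambda_0$. For such a function put
\[
\xi=\nabla f,\qquad H=\nabla^2f-\lambda_0,\qquad N=\ker H\supset E .
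\]
If $\lambda_0=0$, the second derivatives $f_{ij}$ at a point are arbitrary.
If $\lambda_0=1$, then $\sum p_i\lambda_{p_i}=1$, so the first-order
equation for $f$ is non-singular. In this case $f_{ij}$ can be changed by
any symmetric matrix that annihilates the vector $\lambda_p$.

Choose $f$ and the base point so that $\dim N$ is minimal. Then $\dim N$ is
locally constant, and every admissible change of $H$ vanishes on
$N\times N$, since otherwise the rank could be raised. So $d\omega(N)=0$ if
$\lambda_0=0$, and $d\omega(N)\subset\R\lambda_p$ if $\lambda_0=1$. Thus
\[
E=N\quad(\lambda_0=0),\qquad E=N\cap\xi^\perp\quad(\lambda_0=1).
\]

The map $\psi=\nabla f-\lambda_0x$ has constant rank, and $N$ is the normal
space of its image. Its fibres are therefore open parts of the affine
spaces $x+N$, and $N$ is constant along them.

The space $N$ is degenerate. For $\lambda_0=1$ this is seen as follows.
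Along a fibre, $\xi$ runs through an open part of $\xi(x)+N$. If $N$ were
non-degenerate, the projection of $\xi$ onto $N$ would be non-null at some
point of the fibre, and $E$ would be non-degenerate there.

So $N$ contains a single null line $\R\ell$, which is also the null line of
$E$, and $N\subset\ell^\perp$. We choose $\ell$ constant along the fibres.
For a small section $\kappa$ of $N$, differentiating
$\psi(x+\kappa)=\psi(x)$ gives
\begin{equation}\label{shift}
H(x+\kappa)(1+\nabla\kappa)=H(x).
\end{equation}
By Lemma \ref{basic}(c), the eigenvalues of $H$, and hence those of the
symmetric operator $\bar H$ on $\cal S$, are constant along $E$.
\vspace{1.5mm}

\noindent{\em Step 2: motion along $\ell$.} Put $G=\nabla\ell$. For
$\kappa=s\ell$, (\ref{shift}) gives $\bar H_s(1+s\bar G)=\bar H$. So the
image of $\bar H_s$ does not depend on $s$, and neither does its kernel. It
follows that $\bar G$ preserves $\ker\bar H$.

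On the common image, $\bar H_s^{-1}={\rm pr}\,(1+s\bar G)\bar H^{-1}$,
where pr is the orthogonal projection. This operator is symmetric and
affine in $s$, and its eigenvalues are constant. So it is constant.
Therefore $\bar H\bar G=0$, that is,
\begin{equation}\label{hg}
H\nabla_Y\ell\in\R\ell\quad\mbox{for all }Y\perp\ell .
\end{equation}

Since $\ell\in N^\perp={\rm im}\,H$, there is a field $\ell_1$ with
$H\ell_1=\ell$. The tensor $C=\nabla^3f$ is symmetric, and
\begin{equation}\label{cod}
C(Y,\ell,\cdot)=-H\nabla_Y\ell,\qquad
C(Y,\ell_1,\cdot)=\nabla_Y\ell-H\nabla_Y\ell_1
\end{equation}
for all $Y$. In particular
$\la H\nabla_{\ell_1}\ell,Y\ra=\la\nabla_Y\ell,\ell\ra=0$, so
$\nabla_{\ell_1}\ell\in N$.

Fix $x$. For $\kappa\in N$ define a symmetric form on $N^\perp$ by
$b_\kappa(a,a')=\la H(x+\kappa)^{-1}a,a'\ra$. By (\ref{shift}) it is affine
in $\kappa$, and
\begin{equation}\label{bk}
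b_\kappa(HY,\ell)=\la Y,\ell\ra-\la\kappa,\nabla_Y\ell\ra .
\end{equation}
On a suitable open set, $\la\ell_1,\ell\ra$ vanishes either nowhere or
identically.
\vspace{1.5mm}

\noindent{\em Step 3: the case $\la\ell_1,\ell\ra\ne0$.} Here
$\ker\bar H=N/\R\ell$, and (\ref{hg}) says that $\nabla_Y\ell\in N$ for
$Y\perp\ell$. Choose $Y_i\perp\ell$ so that the vectors $a_i=HY_i$ form an
orthonormal basis of $N^\perp/\R\ell$. Together with $N$ the $Y_i$ span
$\ell^\perp$. It therefore suffices to show that
$\la\kappa,\nabla_{Y_i}\ell\ra=0$ for all $\kappa\in N$.

The sum of the reciprocals of the non-zero eigenvalues of $\bar H$ at
$x+\kappa$ equals
\[
\sum_i\Bigl(b_\kappa(a_i,a_i)-\frac{b_\kappa(a_i,\ell)^2}{b_\kappa(\ell,\ell)}\Bigr)
=\sum_ib_\kappa(a_i,a_i)
-\frac{\sum_i\la\kappa,\nabla_{Y_i}\ell\ra^2}
{\la\ell_1,\ell\ra-\la\kappa,\nabla_{\ell_1}\ell\ra}.
\]
This function is constant along $E$, and the first sum on the right is
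affine in $\kappa$. If $\lambda_0=0$, the function is constant. Its
quadratic term at $\kappa=0$ then vanishes, which is what we need.

Let $\lambda_0=1$. Differentiating $\la\xi,\ell\ra=0$ gives
$\la\xi,\nabla_Y\ell\ra=-\la Y,\ell\ra$. Taking $Y=\ell_1$, we see that
$\xi$ is not orthogonal to $N$ and that the denominator above is not
constant.

If $\dim N=2$, then $\nabla_{Y_i}\ell\in N\cap\xi^\perp=\R\ell$, as
required. If $\dim N\ge3$, then $E=N\cap(\xi+\kappa)^\perp$ is tangent to a
family of concentric spheres in the Euclidean space $N/\R\ell$. Our
rational function is then invariant under rotations about their center, so
its poles cannot form a hyperplane. Hence the numerator, a sum of squares,
vanishes wherever the denominator does. The linear functions
$\la\kappa,\nabla_{Y_i}\ell\ra$ thus vanish on a hyperplane that does not
pass through $\kappa=0$. So they vanish identically.
\vspace{1.5mm}

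\noindent{\em Step 4: the case $\la\ell_1,\ell\ra\equiv0$.} Now
$b_\kappa(\ell,\ell)=0$, and (\ref{bk}) gives $\nabla_{\ell_1}\ell\perp N$.
So $\nabla_{\ell_1}\ell\in\R\ell$. We may choose $\ell_1\perp N$. For
$Y\perp\ell$, (\ref{hg}) gives $\nabla_Y\ell\equiv c\,\ell_1\pmod N$ for
some number $c$.

By (\ref{hg}) and (\ref{cod}), $C(\ell,Y,Y)=0$ for all $Y\perp\ell$. The
direction of $\ell$ is constant along $\ell_1$, so differentiation along
$\ell_1$ gives $\nabla^4f(\ell_1,\ell,Y,Y)=0$.

We also have $C(\ell,\ell_1,\cdot)=0$. Differentiate this identity along
$Y$ and evaluate on $Y$. Using (\ref{cod}), $H\nabla_Y\ell=c\,\ell$ and
$\la\ell,\nabla_Y\ell_1\ra=-c\la\ell_1,\ell_1\ra$, we get
\[
0=C(\nabla_Y\ell,\ell_1,Y)+C(\ell,\nabla_Y\ell_1,Y)
=\la\nabla_Y\ell,\nabla_Y\ell\ra+2c^2\la\ell_1,\ell_1\ra .
\]
Both vectors lie in $\ell^\perp$, so both terms are non-negative. Hence
$\nabla_Y\ell\in\R\ell$. $\rhd$

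\begin{theo}
Let $\omega$ be a solution of (\ref{dh}) in Euclidean or Minkowski space,
assumed analytic where $V$ is timelike. Near every point of an open dense
set at least one of the following holds.

{\rm I.} The space $V$ is non-degenerate and is spanned by a polynomial
$m$-vector of degree at most $m$.

{\rm II.} The space $V$ is timelike and $\omega=\Omega(\tau,y)$, where
$\tau$ is a null front with transverse coordinates $y$. For each $\tau$ the
function $\Omega(\tau,\cdot)$ solves the same system (\ref{dh}) in
Euclidean space.

{\rm III.} The space $V$ is null and, after a change of $\omega$, we have
$\omega=(\tau,\Omega(\tau,y))$. For each $\tau$ the $k-1$ functions
$\Omega(\tau,\cdot)$ solve a system (\ref{dh}) in Euclidean space, whose
right-hand sides may depend on $\tau$.

Case {\rm I} holds whenever $V$ is spacelike. In particular, it holds for
the Euclidean solutions in {\rm II} and {\rm III}. Conversely, the formulae
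in {\rm II} and {\rm III} give solutions for every null front and every
such family $\Omega$.
\end{theo}
{\bf Proof.} Take any connected open set on which $V$ has a fixed type. If
$V$ is spacelike, or is timelike and satisfies (N), Theorem~2 gives I.

Otherwise Lemma \ref{nullV} or Lemma \ref{timeV} gives, on an open subset,
a null field $\ell\in V$ satisfying (\ref{flat}). The distribution
$\ell^\perp$ is then tangent to a family of null hyperplanes. After
shrinking the subset, these are the level sets of a null front $\tau$. The
functions $\omega^i$ are constant along $\ell$, so they are functions of
$\tau$ and $y$. If $V$ is null, then $V\subset\ell^\perp$, so $\tau$ is
basic and can be taken as one of the $\omega^i$. The remaining assertions,
including the converse, follow from (\ref{kundt}). $\rhd$

\begin{cor}
Let $F$ be non-exceptional. In Euclidean space, every conditional symmetry
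of (\ref{wave}) is of type {\rm I}. In Minkowski space, every analytic
conditional symmetry, other than a null one with $k\le2$, is of type
{\rm I}, {\rm II} or {\rm III} on an open dense set. For given $n$ and $m$,
the families of type {\rm I} are described by finitely many algebraic
equations and inequalities.
\end{cor}
{\bf Proof.} The first two assertions follow from Theorems 1 and 3. For the
last, take $P$ of degree $m$ with undetermined coefficients and
$\la P,P\ra\not\equiv0$. The Pl\"ucker relations, involutivity and the
conditional invariance criterion for the contractions of $P$ are rational
in $P$ and its derivatives. Clear the denominators and equate the
coefficients of the monomials. $\rhd$

\section{Application: the wave equation in $1+3$ dimensions}

We call a family a {\em Lie family} if its leaves are the orbits of a
subalgebra of the isometry algebra of $\E$.

\begin{theo}
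Let $\omega$ be an analytic solution of (\ref{dh}) in four-dimensional
Minkowski space. Near every point of an open dense set, either the family
is a Lie family, or there is a null front $\tau$ with transverse
coordinates $y_1,y_2$ such that the Ansatz is one of
\[
u=\varphi(y_1,y_2),\quad u=\varphi(y_1),\quad u=\varphi(y_2),\quad
u=\varphi\Bigl(\sqrt{y_1^2+y_2^2}\Bigr),
\]
one of these with $\tau$ as an additional argument, or $u=\varphi(\tau)$.
In the second case the reduced equation is the corresponding specialization
of
\[
\varphi_{y_1y_1}+\varphi_{y_2y_2}+2\epsilon y_1^{-1}\varphi_{y_1}=F(\varphi).
\]
\end{theo}
{\bf Proof.} Consider first types II and III. If $\Omega$ has two
components in case II, the maps $\Omega(\tau,\cdot)$ differ by motions of
the $y$-plane that preserve the operator (\ref{kundt}). These motions can
be absorbed into $A_a$ and $R_a$. If $\Omega$ has two components in case
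III, the invariants are simply $\tau,y_1,y_2$. If $\Omega$ has one
component, then by the theorem of Levi-Civita and Segre \cite{segre} it is
a function of the distance to an affine subspace of Euclidean $\R^4$. The
subspaces with the required symmetry give the listed Ans\"atze.

By the proof of Theorem~3, it remains to show that a non-degenerate
solution satisfying (N) gives a Lie family.
\vspace{1.5mm}

\noindent{\em Let $m=1$.} By Theorem~2, $V$ is spanned by a field $Mx+c$
with constant $M$ and $c$. Since $g^{ij}$ is constant along this field,
$\la M\xi,\xi\ra=0$ for all $\xi\perp Mx+c$. A non-zero quadratic form
vanishes on at most two hyperplanes. So either $M$ is skew or the field has
constant direction.
\vspace{1.5mm}

\noindent{\em Let $m=3$.} By the compatibility theorem of \cite{fzr}, we
may assume that $\la\nabla\omega,\nabla\omega\ra=e=\pm1$ and
$\Box\omega=eN/\omega$ with $N\in\{0,1,2,3\}$. Differentiation along
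$\nabla\omega$ gives $\tr(\nabla^2\omega)^j=N(e/\omega)^j$. By (N) the
Hessian is diagonalizable. If $N=0$, then $\omega$ is linear. Otherwise
$e\nabla^2(\omega^2/2)$ is a field of projections. Its derivative is
totally symmetric and vanishes whenever two arguments lie in one
eigenspace, so it is zero. Thus $\omega^2$ is, up to sign, the squared
distance to an affine subspace.
\vspace{1.5mm}

\noindent{\em Let $m=2$.} Choose orthonormal fields $X_1,X_2$ of the form
$\sum p_i(\omega)\nabla\omega^i$. Let $S_\xi$ be the $V$-component of
$\Lambda$, and define $a\in V$ by $\la a,W\ra=\la\nabla_WX_1,X_2\ra$. The
Hessian of a basic function with gradient $\xi$ has the block $S_\xi$, an
off-diagonal block proportional to $a$, and an arbitrary block on
$V^\perp$. By Lemma \ref{basic}(c), the functions $\tr S_\xi$,
$\det S_\xi$, $\la a,a\ra$ and $\la S_\xi a,a\ra$ are basic.

Let $W_1,W_2$ be an orthonormal frame of $V$, and let
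$\chi(\xi)=\tr S_\xi$. The structure equations of a submersion
\cite{oneill,gw} give
\begin{gather*}
(\nabla_\xi a)^V=-2S_\xi a,\qquad 2\dv_Va=\pm d\chi(X_1,X_2),\\
da(W_1,W_2)=\pm\la[S_{X_1},S_{X_2}]W_1,W_2\ra .
\end{gather*}
If $a$ were null and non-zero on an open set, the first equation would give
$\la S_\xi a,a\ra=0$. Then $\R a$ would be a degenerate eigenspace,
contrary to (N).

If $\la a,a\ra\ne0$, take $W_1$ parallel to $a$. The entries of $S_\xi$ are
then basic, and the three equations show that $\la\nabla W_1,W_2\ra$ has
basic components.

If $a=0$, the operators $S_\xi$ commute, and by (N) they are simultaneously
diagonalizable over $\C$. Unless they are all scalar, take a frame adapted
to the eigenspaces. The symmetry of third derivatives then gives
$\la\nabla W_1,W_2\ra=0$.

In the last two cases all connection coefficients of the frame
$X_1,X_2,W_1,W_2$ are basic. By Cartan's equivalence theorem, any two
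nearby points of a leaf are related by an isometry preserving $\omega$. If
all $S_\xi$ are scalar, the same argument applies on the bundle of
orthonormal frames of $V$. $\rhd$
\vspace{2mm}

Ans\"atze of the listed kinds were constructed in \cite{fzr,zrf,zp}. What
Theorems 1 and 4 add is that there are no others. The argument for $m=1$
works in any dimension: for non-exceptional $F$, a single non-null operator
of conditional symmetry is equivalent to a Lie symmetry. This is an
analogue of the Herglotz--Noether theorem on rigid motions.

Neither exceptional class can be dropped from Theorem~1. For (\ref{exA})
this is shown by the scaling symmetries of power and exponential
nonlinearities. For (\ref{exB}), consider the sine-Gordon equation
\begin{equation}\label{sg}
u_{11}+u_{22}+u_{33}=-\tfrac14\sin4u
\end{equation}
and the implicit Ansatz
\begin{equation}\label{sga}
x_1+\cot u\,\sin x_3=\varphi(x_2-\cot u\,\cos x_3).
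\end{equation}
For $w=x_1+i\sin x_3$ and $u=\arg w$ we have
\[
\Delta u={\rm Im}\Bigl(-\frac{i\sin x_3}{w}-\frac{\sin^2x_3}{w^2}\Bigr)
=-\sin u\cos u+\sin^2u\,\sin2u=-\tfrac14\sin4u .
\]
This is a solution of the classical separated type. Up to the sign of $u$,
a multiple of $\pi$ and a Euclidean motion, it is the function defined by
(\ref{sga}) for any linear $\varphi$. The substituted equation is affine in
$\varphi''$ and holds when $\varphi''=0$. So (\ref{sga}) reduces (\ref{sg})
to $\varphi''=0$.

The normal to $V$ is $(\sin u\cos x_3,\sin u\sin x_3,\cos u)$, which
depends on $u$. Hence this reduction cannot be written as
$u=U(x,\varphi(\omega(x)))$. Adding the operator $\p/\p x_0$ gives such a
reduction in $1+3$ dimensions.

\section{Concluding Remarks}

For a non-exceptional nonlinearity, the conditional symmetries considered
here do not depend on $F$, and no guess is needed to find them. The
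polynomial ones come from a finite algebraic system, and the others are
obtained from Euclidean ones by formula (\ref{kundt}). In particular, a
reduction to a hyperbolic equation never contains arbitrary functions. This
explains why, in the four-dimensional list reproduced in \cite{ztp},
arbitrary functions appear only when $\nabla\omega$ is spacelike or null.

Several questions remain open. We have not enumerated the solutions of the
algebraic system for large $n$; that problem contains the classification of
isoparametric hypersurfaces in spheres. For exceptional $F$, which include
the pure powers, Theorem~3 describes the reductions of the form
$u=\varphi(\omega(x))$ but not the additional ones. Theorem~1 does not
cover null families with $k\le2$; those with $k=1$ are singular in the
sense of \cite{bkp}. Finally, we have assumed analyticity for timelike
families, and Lemmas \ref{nullV} and \ref{timeV} use the Lorentzian
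signature in an essential way.

\end{document}
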